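# Tight space bounds for missing item finding

Claude

*Autonomous unpublished manuscript*

**Abstract.** In missing item finding, a streaming algorithm reads $r$ elements of $[n]$ and must always output an element it has not seen. We determine the space complexity up to constant factors in three models.

- For adversarially robust algorithms that pay for the random bits they remember, it is $\Theta\big(\max_k (r^{k+1}/n)^{2/(k(k+1))}\big)$ when $r=n^{\Omega(1)}$ and the error is $1/n^2$. This closes the polynomial gap left by Chakrabarti and Stoeckl. With less space, the success probability is $e^{-\Omega(r^2/n)}$, as it is for random guessing.
- For deterministic algorithms, it is $\Theta(\sqrt r+r/\log(2n/r))$.
- For robust algorithms with a random oracle and error $1/\mathrm{poly}(r)$, it is $\Theta(r^2/n+\log r)$.

## 1. Introduction

### The problem

Let $2\le r<n$. In $\mathrm{MIF}(n,r)$, an algorithm makes an initial output $o_0$, then receives $e_1,\dots,e_r\in[n]$ and outputs $o_t\in[n]$ after each $e_t$. Inputs may repeat. The algorithm *succeeds* if $o_t\notin\{e_1,\dots,e_t\}$ for every $t$. It uses $s$ bits if its state set $\Sigma$ has at most $2^s$ elements.

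An algorithm is *robust with error $\delta$* if it succeeds with probability at least $1-\delta$ against every adversary that chooses each input after seeing the earlier outputs. By averaging, deterministic adversaries are as strong as randomized ones. We use the following models from [S23, CS24].

- **Deterministic.** No randomness is used.
- **Random tape.** The initial state may be random. Each transition is a function of the state, the input and fresh randomness. Each output is a function of the state and fresh randomness.
- **Random oracle.** Transitions and outputs may depend on one long random string, which is hidden from the adversary and stored for free.

The *bit-vector algorithm* records which of $1,\dots,r$ have appeared, and outputs $r+1$ if all have. It is deterministic and uses $r$ bits.

We write $\log$ for $\log_2$, and put

$$\beta=\frac{\log n}{\log r},\qquad S=S(n,r)=\max_{k\in\{1,2,\dots\}}\left(\frac{r^{k+1}}{n}\right)^{\frac{2}{k(k+1)}}.$$

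Every term is at most $r$. Taking $k=1$ and $k=\lceil2\beta\rceil-1$ gives

$$\max\{r^2/n,\ r^{1/(2\beta)}\}\le S\le r.\tag{1}$$

For example, $S=r/n^{1/3}$ when $n^{1/2}\le r\le n^{2/3}$.

### Previous results

Stoeckl [S23] proved the bounds in the first two rows below, and asked whether efficient robust algorithms need an oracle. Chakrabarti and Stoeckl [CS24] showed that they do, by proving the third row, which we restate in our notation.

| Model | Lower bound | Upper bound |
|---|---|---|
| Deterministic | $\Omega\big(\sqrt r+\frac r{\log(2n/r)}\big)$ | $O\big(\sqrt{r\log r}+\frac{r\log r}{\log n}\big)$ |
| Robust, oracle | $\Omega(r^2/n)$ | $O\big((1+\frac{r^2}n+\log\frac1\delta)\log r\big)$ |
| Robust, tape | $\widetilde\Omega\big(\max_k(r^{k+1}/n)^{2/(k^2+3k-2)}\big)$ for $\delta=O(r/n)$ | $O\big(S\log^2r+\log r\log\frac1\delta\big)$ |

The same paper settles the pseudo-deterministic and random-seed models up to polylogarithmic factors. The random-tape model is the one in which a polynomial gap remained. At $r=\sqrt n$, the bounds were $\Omega(n^{1/8})$ and $O(n^{1/6}\log^2n)$. For constant error, Magen [M24] showed that $O(\log n)$ bits suffice in this model when $r=o(\sqrt n)$.

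### New results

**Theorem 1 (random tape, lower bound).** Suppose a random-tape algorithm for $\mathrm{MIF}(n,r)$ uses $s$ bits, where $s+1\le2^{-18}S$. Then, against some adversary, it succeeds with probability at most $\exp(-2^{-14}r^2/n)$.

**Theorem 2 (random tape, upper bound).** For every $\delta\in(0,1)$ there is a robust random-tape algorithm with error $\delta$ that uses $O\big(\beta^3(S+\log^2\frac1\delta)\big)$ bits.

Thus, for fixed $\varepsilon>0$, large $n$ and $r\ge n^\varepsilon$, the random-tape complexity is $\Theta(S)$ whenever

$$2^{-\sqrt S}\le\delta<1-\exp(-2^{-14}r^2/n).$$

The success bound in Theorem 1 is optimal up to the constant in the exponent. For $r\le n/2$, outputting a fresh uniform element at every step takes $O(\log n)$ bits and succeeds with probability at least $\prod_{t\le r}(1-t/n)\ge e^{-2r^2/n}$. At error $1/3$, the complexity therefore jumps from $O(\log n)$ at $r=\sqrt n/3$ to $\Theta(n^{1/6})$ at $r=100\sqrt n$.

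**Theorem 3 (deterministic).** For all $2\le r<n$, the deterministic complexity is $\Theta\big(\sqrt r+r/\log(2n/r)\big)$.

The upper bound is the new part. For $r=n^\alpha$ with fixed $0<\alpha<1$, it improves $O(r)$ to $O(r/\log n)$.

**Theorem 4 (random oracle).** There is a robust random-oracle algorithm with error $\delta$ that uses $O(r^2/n+\log r+\log\frac1\delta)$ bits. For $r^{-O(1)}\le\delta\le1/2$, the complexity is $\Theta(r^2/n+\log r)$.

### Idea of the lower bound

After $q$ random inputs from a set $B$, an $s$-bit algorithm can know only about $s|B|/q$ elements of $B$ to be safe [CGS22]. The adversary of [CS24] learns an approximation to this safe set and recurses on it.

Our adversary cuts the safe set, online, into about $s$ pieces of size $|B|/q$, and attacks all the pieces concurrently. This shrinks the universe by an extra factor $s$ at every level of the recursion. We also show that the risks of outputs outside the safe sets multiply, which gives the optimal success bound.

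## 2. Two lemmas

The first lemma defines safe sets. It is a one-sided variant of the density-restoring partition of Göös, Pitassi and Watson [GPW17].

**Lemma 5.** Let $B,\Sigma$ be finite sets and let $b>0$. Let $X\subseteq B$ and $\tau\in\Sigma$ be jointly distributed, with
$$\Pr[X\cap H=\emptyset]\le e^{-|H|/b}\quad\text{for all }H\subseteq B.$$
The support of $(X,\tau)$ can be partitioned into classes $c$, on each of which $\tau$ is constant, and sets $H_c\subseteq B$ can be chosen, so that the following hold. Here $p_c$ is the probability of $c$ and $z_c=\ln(1/p_c)$.

- (a) $|H_c|\le bz_c$.
- (b) $\Pr[X\cap Y=\emptyset\mid c]\le\exp\big(-|Y\setminus H_c|/(2b)\big)$ for all $Y\subseteq B$.
- (c) $\sum_cp_ce^{\theta z_c}\le\exp\big(\theta(2\ln|\Sigma|+4)\big)$ for $0\le\theta\le1/4$.

*Proof.* Treat each value of $\tau$ separately. Let $E$ be the unassigned part of the support on which $\tau$ has this value. While $E$ is nonempty, choose an inclusion-maximal $H$ with
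$$\Pr[X\cap H=\emptyset\mid E]\ge e^{-|H|/(2b)}.$$
Such a set exists because $\emptyset$ satisfies the inequality. Create the class $c=E\cap\{X\cap H=\emptyset\}$, set $H_c=H$ and $\mu_c=\Pr[E]$, and remove $c$ from $E$. Each class is nonempty, so the process terminates.

The hypothesis gives $p_c\le e^{-|H|/b}$, which is (a).

For (b), we may assume that $Y'=Y\setminus H$ is nonempty. By maximality,
$$\Pr[X\cap Y=\emptyset\mid c]=\frac{\Pr[X\cap(H\cup Y')=\emptyset\mid E]}{\Pr[X\cap H=\emptyset\mid E]}\le e^{-|Y'|/(2b)}.$$

For (c), note that $p_c\ge\mu_ce^{-|H|/(2b)}\ge\mu_c\sqrt{p_c}$, so $p_c\ge\mu_c^2$. Consider the classes belonging to a value of $\tau$ that has probability $\pi$. Their intervals $(\mu_c-p_c,\mu_c]$ partition $(0,\pi]$. Their contribution to the sum in (c) is therefore at most
$$\sum_c p_c\mu_c^{-2\theta}\le\int_0^\pi x^{-2\theta}\,dx=\frac{\pi^{1-2\theta}}{1-2\theta}.$$
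By concavity, the sum of $\pi^{1-2\theta}$ over all values of $\tau$ is at most $|\Sigma|^{2\theta}$. Finally, $1/(1-2\theta)\le e^{4\theta}$. ∎

The second lemma concerns a *carving game* on a finite set $B$, with positive integer parameters $b,m$. In round $t$, a player chooses a set $P_t\subseteq B$ of size at most $b$, disjoint from $P_1,\dots,P_{t-1}$. An opponent may then *complete* the round by supplying an $m$-element set
$$Y_t\subseteq B\setminus(P_1\cup\dots\cup P_t)$$
that is disjoint from $Y_1,\dots,Y_{t-1}$.

**Lemma 6.** Let $(H_i)$ be a finite family of subsets of $B$, with positive weights $w_i$ summing to $1$. The player has a deterministic strategy such that, after any number $R$ of completed rounds and for every $i$,
$$\big|(Y_1\cup\dots\cup Y_R)\setminus H_i\big|\ge m\left(\frac R2-\ln\frac1{w_i}-\frac{|H_i|}b\right).$$

*Proof.* We use multiplicative weights [LW94, FS97], with losses
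$$L_t(i)=\frac{|P_t\cap H_i|}b+\frac{|Y_t\setminus H_i|}m\in[0,2].$$
In round $t$, index $i$ has weight $w_i\exp(-\sum_{t'<t}L_{t'}(i))$. Let $\varphi(x)$ be the weighted fraction of indices $i$ with $x\in H_i$. The player takes as $P_t$ the $b$ elements of $B\setminus(P_1\cup\dots\cup P_{t-1})$ with the largest $\varphi$, or all of them if fewer than $b$ remain.

If the round is completed, then $|P_t|=b$, and the mean of $\varphi$ on $P_t$ is at least its mean on $Y_t$. Hence the weighted mean of $L_t$ is
$$\frac1b\sum_{x\in P_t}\varphi(x)+1-\frac1m\sum_{x\in Y_t}\varphi(x)\ge1.$$
On $[0,2]$ we have $e^{-L}\le1-(1-e^{-2})L/2$. So the round multiplies the total weight by at most $(1+e^{-2})/2<e^{-1/2}$.

It follows that $\sum_{t\le R}L_t(i)\ge R/2-\ln(1/w_i)$ for every $i$. The $P_t$ are disjoint, so the first terms of these losses sum to at most $|H_i|/b$. The $Y_t$ are disjoint too, which gives the claim. ∎

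## 3. Proof of Theorem 1

### Parameters

Put $\kappa=5\ln|\Sigma|+8\le8(s+1)$. Choose powers of two $q_0$ and $g$ with
$$r/24<q_0\le r/12,\qquad S/1152<g\le S/576.$$
The hypothesis and (1) give $r\ge S\ge2^{18}(s+1)$. In particular, $g\ge16\kappa$.

Let $q_j=q_0/g^j$. If $k$ attains the maximum defining $S$, then
$$q_0q_1\cdots q_k=\frac{q_0^{k+1}}{g^{k(k+1)/2}}\ge n\cdot24^{k(k+1)-(k+1)}\ge n.$$
From now on, let $k$ be the *least* index with $q_0\cdots q_k\ge n$. Then $k\ge1$ and $q_k>1$, so the powers of two $q_0,\dots,q_k$ are integers.

Put $n_0=n$ and $n_j=\lceil n/(q_0\cdots q_{j-1})\rceil$. Then $n_k\le q_k$, and for $j<k$,
$$n_j/q_j\le n_{j+1}\le n_1\le48n/r.\tag{2}$$

### The adversary

The adversary grows a tree of *cells*. A cell $v$ at level $j\le k$ is a nonempty set $B_v\subseteq[n]$ of size at most $n_j$. Its children are disjoint subsets of it. Cells at levels $j<k$ are called *inner*.

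**Opening a level-$k$ cell.** Send a batch of $q_k$ inputs that includes every element of $B_v$.

**Opening an inner cell at level $j$.**

1. Send a batch of $q_j$ independent uniform elements of $B_v$. Let $X_v$ be the set of these elements. The adversary never consults $X_v$ again, and ignores the outputs made before the batch ends.

2. By (2), $\Pr[X_v\cap H=\emptyset]\le e^{-|H|/n_{j+1}}$ for all $H\subseteq B_v$. For *every* $\sigma\in\Sigma$, consider the joint law of the sample and the final state when such a batch is started in state $\sigma$. Apply Lemma 5 to this law with $b=n_{j+1}$, obtaining sets $H_{\sigma,c}$ and probabilities $p_{\sigma,c}$. These can be computed from the description of the algorithm, without knowing its actual state.

3. Start a carving game on $B_v$ with $b=n_{j+1}$ and $m=m_v:=q_{j+1}$. Play the strategy of Lemma 6 for the family $(H_{\sigma,c})$ with weights $p_{\sigma,c}/|\Sigma|$. Whenever the strategy chooses a nonempty set, immediately open that set as a child of $v$.

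**Main loop.** Open the root $[n]$ at level $0$. Then repeatedly read the current output $o$, and let $v$ be the deepest cell containing it.

- If $v$ is at level $k$, or $o$ has been read before, halt. In both cases $o$ was an earlier input, so the algorithm has failed.
- Otherwise *echo* $o$, that is, send it as the next input, and add it to a set $Y_v$, initially empty. Every $m_v$ additions to $Y_v$ complete a round of the game at $v$ and start the next round.

These are legal opponent moves, because the added elements are distinct and lie outside the current children of $v$.

The adversary also halts if the next batch or echo would make the stream longer than $r$. We call this a *timeout*. A cell counts as opened only if its batch was sent. After halting, the adversary pads the stream to length $r$ arbitrarily.

### Analysis

Sums and products over $v$ below range over the opened inner cells. For such a cell, let $\sigma_v$ be the actual state before its batch, and let $c_v$ be the class that actually occurs. Put
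$$H_v=H_{\sigma_v,c_v},\qquad z_v=\ln(1/p_{\sigma_v,c_v}).$$

The *trace* of a run consists of the initial state, the outputs read, the states after each echo and each batch, and the classes $c_v$. It determines the tree, the sets $Y_v$ and $H_v$, and the reason for halting. The algorithm can succeed only on a trace that ends in a timeout.

**Step 1: the risks multiply.** Conditioned on the trace, the sets $X_v$ are independent, and each has its law conditioned on $\sigma_v$ and $c_v$.

To see this, simulate the batch at $v$ by drawing only the class $c_v$, with probabilities $p_{\sigma_v,c}$. The class fixes the state after the batch. The algorithm's later behavior depends on the batch only through that state, since its later randomness is fresh. The adversary never consults $X_v$. We can therefore generate the whole trace first, and draw each $X_v$ from its class afterwards.

Every element of $Y_v$ was output after $X_v$ was sent, so success requires $X_v\cap Y_v=\emptyset$ for all $v$. Set $\lambda=r/(768n)$. By (2), $\lambda\le1/(2n_{j+1})$ for all $j<k$. Lemma 5(b) now gives
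$$\Pr[\text{success}\mid\text{trace}]\le\exp\Big(-\lambda\sum_v|Y_v\setminus H_v|\Big).\tag{3}$$

**Step 2: a timeout forces many risky outputs.** Fix a trace ending in a timeout. Let $R_v$ be the number of rounds completed at $v$, and let $U=\sum_vm_vR_v$. The batch at $v$ has length $gm_v$, so
$$\sum_vm_v\le r/g.\tag{4}$$

Cell $v$ has at most $R_v+1$ children, each with a batch of length $m_v$. Also $|Y_v|\le m_v(R_v+1)$. So the number of inputs sent is at most $q_0+2(U+r/g)$. At a timeout this number exceeds $r-q_0$. Hence
$$U\ge r/2-q_0-r/g\ge r/4.$$

Apply Lemma 6 at each $v$ to the index $(\sigma_v,c_v)$, and use Lemma 5(a). Summing over $v$ gives
$$\sum_v|Y_v\setminus H_v|\ge\frac r8-\sum_vm_v(\ln|\Sigma|+2z_v).\tag{5}$$

**Step 3: averaging over traces.** Define
$$\Phi=\prod_v\exp\big(\lambda m_v(\ln|\Sigma|+2z_v-\kappa)\big).$$
Since $S\ge r^2/n$, we have
$$2\lambda m_v\le2\cdot\frac r{768n}\cdot\frac r{12}\cdot\frac{1152}S\le\frac14.$$
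Apply Lemma 5(c) with $\theta=2\lambda m_v$. It shows that each factor of $\Phi$ has expectation at most $1$, conditioned on the trace before its cell is opened. At most $r$ cells are opened, so iterated conditioning gives $\mathbb E\,\Phi\le1$.

By (3), (4), (5) and $g\ge16\kappa$, every trace satisfies
$$\Pr[\text{success}\mid\text{trace}]\le e^{-\lambda r/8+\lambda\kappa r/g}\,\Phi\le e^{-\lambda r/16}\,\Phi.$$
The success probability is therefore at most $\exp(-r^2/(12288n))\le\exp(-2^{-14}r^2/n)$. ∎

## 4. Proof of Theorem 2

Like the algorithm of [CS24], ours traverses a lazily sampled random tree. To remove the logarithmic factors, we use a binary tree with short labels. We arrange the label lengths so that a long lookahead is needed at only a few depths.

### Parameters

Choose $h$ with $32r\le2^h<64r$. Let $w$ be the least even integer with
$$2^w\ge\max\{2^{12}S,\ \log^2(1/\delta)\}.$$
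If $w\ge h$, the bit-vector algorithm suffices. Otherwise define $k\ge1$ by $kw<h\le(k+1)w$. By (1),
$$k<\frac{\log r+6}{\log S+12}\le2\beta.$$
It is therefore enough to use $O(k^32^w)$ bits.

Write $x^+=\max(x,0)$. For $1\le j\le k$ and integers $d\ge0$, put
$$\alpha_j=2(k+1-j),\qquad A_j(d)=\big(h-jw-\alpha_j(jw-d)^+\big)^+,\qquad A(d)=\sum_{j=1}^kA_j(d).$$
The function $A_j$ is nondecreasing. It is zero for $d\le jw-w/2$, and equals $h-jw$ for $d\ge jw$. Hence the integers $a_d=A(d)-A(d-1)$ lie in $[0,2k]$, and they vanish for $d\le w/2$.

The definition of $S$ gives $2^{wk(k+1)/2}\ge(64r)^{k+1}/n$. Therefore
$$h+A(h)=(k+1)h-wk(k+1)/2\le\log n.\tag{6}$$

For $0\le u<h$, let $f(u)$ be the least $d\in\{u+1,\dots,h\}$ such that
$$A(d)-A(u)\ge h-d.\tag{7}$$
It exists because $d=h$ qualifies.

**Lemma 7.** $\sum_{u=0}^{h-1}2^{f(u)-u}=O(k^22^w)$.

*Proof.* Write $u=jw-y$ with $1\le j\le k+1$ and $1\le y\le w$.

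If $j=k+1$, then $f(u)\le h\le jw$. If $j\le k$ and $A_j(u)=0$, then $d=jw$ satisfies (7). In both cases $f(u)-u\le y$, so these $u$ contribute at most $(k+1)2^{w+1}$ in total.

In the remaining case, $j\le k$ and $A_j(u)=h-jw-\alpha_jy>0$, so $y<w/2$. Put
$$y'=y+\lfloor y/(2k)\rfloor,\qquad d=(j+1)w-y'>jw.$$
We claim that $f(u)\le d$. This is clear if $d\ge h$. Otherwise, note that
$$A_j(d)-A_j(u)=\alpha_jy,\qquad A_{j+1}(d)-A_{j+1}(u)\ge h-(j+1)w-(\alpha_j-2)y'.$$
For $j=k$, the second inequality holds with $A_{k+1}:=0$. Adding the two, and using $\alpha_j\le2k$, we get
$$A(d)-A(u)\ge h-d+\alpha_jy-(\alpha_j-1)y'\ge h-d.$$
This proves the claim. Thus $f(u)-u\le w-\lfloor y/(2k)\rfloor$. For each $j$, these $u$ contribute at most $4k\,2^w$. ∎

### The algorithm

Take a complete binary tree of depth $h$, with its leaves ordered from left to right. A node counts as its own ancestor. Give each node at depth $d\ge1$ an independent uniform label in $\{0,1\}^{a_d}$. We first describe the algorithm as if all labels were drawn in advance.

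An *item* is a tuple $(x;y_1,\dots,y_h)$, where $x$ is a leaf, called the *address*, and $y_d\in\{0,1\}^{a_d}$. By (6), we can identify the items with distinct elements of $[n]$. Let $I(x)$ be the item with address $x$ whose fields are the labels on the path to $x$.

The algorithm keeps a pointer $x$, initially the leftmost leaf, and a set of marked nodes, initially empty. Its output is $I(x)$. It ignores inputs that are not items, and items with address less than $x$. It processes any other input $(x';y_1,\dots,y_h)$ as follows.

1. If $x'=x$, mark $x$.
2. If $x'>x$, let $u$ be the depth of the lowest common ancestor of $x$ and $x'$. Let $v$ be the ancestor of $x'$ at depth $f(u)$. Mark $v$ if $y_1,\dots,y_{f(u)}$ equal the labels on the path to $v$.
3. While $x$ has a marked ancestor, move $x$ one leaf to the right. Abort if it passes the last leaf.

If $I(x')$ arrives while the pointer is at or before $x'$, then an ancestor of $x'$ gets marked. So the algorithm is correct unless it aborts.

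### Space

Let the *window* $W(x)$ consist of the nodes $v$ such that, for some $u<\operatorname{depth}(v)\le f(u)$, the nodes $v$ and $x$ share an ancestor at depth $u$. Every label or mark that the algorithm accesses belongs to a node of the current window.

For a node $v$ at depth $d\ge1$, let $u$ be least with $u<d\le f(u)$. It exists because $u=d-1$ qualifies. Then $v\in W(x)$ exactly when $x$ lies below the depth-$u$ ancestor of $v$. This is an interval of leaves, so $v$ never returns to the window after leaving it.

We can therefore draw each label when its node enters the window, and discard the label and the mark when the node leaves. The shape of the window is determined by $x$. By Lemma 7, the space used is
$$O\Big(h+(2k+1)\sum_u2^{f(u)-u+1}\Big)=O(k^32^w).$$

### Error probability

Fix a deterministic adversary. Call the $M=2^{w/2}$ subtrees rooted at depth $w/2$ *regions*, and number them from left to right. Each has $N=2^h/M$ leaves. Labels at depth at most $w/2$ are empty. No node at such a depth is ever marked, because (7) fails for $d\le w/2$.

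An input is *aimed at* a region if it is not ignored and its address lies in that region. Its *damage* is the number of leaves below the node it marks, or zero if it marks none.

**Claim.** Fix the labels in regions $1,\dots,i-1$, and condition on the sequence of pointer positions so far. If the next input is aimed at region $i$, its expected damage is at most $1$.

*Proof.* Let $x$ be the current position. Call a node *hidden* if all its leaves lie strictly to the right of $x$. All ancestors of a non-hidden node are non-hidden. So whether a given input marks a non-hidden node depends only on non-hidden labels.

The outputs so far use only non-hidden labels, and the pointer moves so far use only marks of non-hidden nodes. By induction on time, the non-hidden labels determine whether the given sequence of positions occurs. When it does, they also determine all inputs up to and including the next one. Fix these labels too. The hidden labels in region $i$ remain independent and uniform.

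In case 1 of the algorithm, the damage is $1$. In case 2, the ancestors of $x'$ at depths $u+1,\dots,f(u)$ are hidden, and those with nonempty labels lie in region $i$. By (7), the input matches their labels with probability at most $2^{-(h-f(u))}$. If it marks a node, the damage is $2^{h-f(u)}$. ∎

Call a region *cheap* if the pointer passes beyond it and at most $N/16$ inputs are aimed at it. Whether region $i$ is cheap depends only on the labels in regions $1,\dots,i$. Indeed, these labels determine the interaction until the pointer passes beyond region $i$, and no input is aimed at it afterwards.

Fix the labels of the earlier regions. The conditioning in the proof of the claim determines whether the next input is among the first $\lfloor N/16\rfloor$ inputs aimed at region $i$. So those inputs have expected total damage at most $N/16$. If the region is cheap, their total damage is at least $N$. By Markov's inequality, region $i$ is cheap with conditional probability at most $1/16$.

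If the algorithm aborts, the pointer passes every region, and at most $16r/N\le M/2$ regions are not cheap. Hence
$$\Pr[\text{abort}]\le\binom M{M/2}16^{-M/2}\le2^{-M}\le\delta.\qquad∎$$

## 5. Proof of Theorem 3

The lower bound $\Omega(\sqrt r+r/\log(2n/r))$ is proved in [S23]. The algorithm there fixes one digit of its output per phase. We instead keep many candidate prefixes, and prune them on a schedule that keeps their trie small.

**Lemma 8.** Let $b$ be a power of two, let $P\ge1$ be an integer, and let $n\ge b\cdot32^P$. Then $\mathrm{MIF}(n,bP)$ can be solved deterministically with $O(b+P)$ bits.

*Proof.* Put $D=\log b+5P$, and identify $\{0,1\}^D$ with a subset of $[n]$. Let $\nu(t)$ be the exponent of $2$ in $t$, and put
$$b_t=\max\{1,\ b/16^{\nu(t)}\}.$$

We maintain a set $V$ of binary strings of equal length, none of which is a prefix of an earlier input. Initially $V$ contains only the empty string. The output is the first string of $V$, padded with zeros to length $D$. Phase $t=1,\dots,P$ has three steps.

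1. **Expand.** While $|V|<2b$, replace every string of $V$ by its two one-bit extensions.
2. **Read.** For each of the next $b$ inputs, delete from $V$ the string that is a prefix of it, if there is one.
3. **Prune.** Keep only the first $b_t$ strings of $V$.

Each phase starts with $|V|$ a power of two that is at most $b$. So the expansion ends with $|V|=2b$, and at least $b$ strings survive the reading step.

Phase $1$ adds $1+\log b$ to the string length, and phase $t+1$ adds at most $1+4\nu(t)$. Since $\sum_{t<P}\nu(t)\le P$, the length never exceeds $D$. The algorithm is therefore well defined and correct.

It remains to bound the size of the trie of $V$ during a phase $T$. The levels created in phase $T$ have at most $4b$ nodes in total.

Consider a level created in an earlier phase $t$, exactly $i\ge0$ doublings before the end of that phase's expansion. The number of nodes in a level never increases after its creation. So this level has at most $2b/2^i$ nodes, and also at most $b_{t'}$ nodes for every $t'$ with $t\le t'<T$.

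Among these $T-t$ consecutive values of $t'$, one has $2^{\nu(t')}>(T-t)/2$. Bounding a minimum by a geometric mean, the level has at most
$$1+\min\left\{\frac{2b}{2^i},\ \frac{16b}{(T-t)^4}\right\}\le1+\frac{6b}{2^{i/2}(T-t)^2}$$
nodes. Summing over all levels shows that the trie has $D+O(b)$ nodes.

A binary trie can be stored with two bits per node, by listing in preorder which children exist. Together with a counter for the stream position, this takes $O(b+P)$ bits. ∎

To deduce Theorem 3, put
$$P=\left\lfloor\min\{\sqrt r,\ \tfrac15\log(n/r)\}\right\rfloor.$$
If $P\le1$, then $r<4$ or $n<2^{10}r$, and the bit-vector algorithm meets the bound. Otherwise let $b$ be the least power of two with $bP\ge r$. Then $b<2r/P\le r$, so $b\cdot32^P\le n$. Lemma 8 gives space
$$O(r/P+P)=O\big(\sqrt r+r/\log(2n/r)\big).\qquad∎$$

## 6. Proof of Theorem 4

**Upper bound.** We modify the hidden-list algorithm of [S23] so that it discards whole groups of list entries at once.

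Put $m=\lceil72r^2/n+4\log(1/\delta)\rceil$. If $m>r$, use the bit-vector algorithm. Otherwise put $D=\lfloor n/(3r)\rfloor\ge n/(6r)$ and $\mu=2r/D$. Then $m\ge6\mu+4\log(1/\delta)$.

Take a list of positions divided into $m$ consecutive groups of size $\lceil2r/m\rceil$. There are at most $3r$ positions. The oracle gives each position $x$ an independent uniform label $y_x\in[D]$. Identify the pairs (position, label) with distinct elements of $[n]$, and ignore all other inputs.

Keep a pointer $x$, initially at the first position, and one mark bit per group. Output $(x,y_x)$. On input $(x',y)$:

1. If $x'=x$, advance the pointer by one.
2. Otherwise, if $x'>x$ and $y=y_{x'}$, mark the group of $x'$. Call such an input a *hit*.
3. Advance the pointer while it lies in a marked group, and abort if it leaves the list.

This uses $m+O(\log r)$ bits and is correct unless it aborts.

For the analysis, also tell the adversary which inputs were hits. Given its view, the label of a position that is ahead of the pointer and has not been hit is uniform over the values not yet tried there.

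Call the first hit on a position *early* if fewer than $D/2$ earlier inputs named that position. Each input is an early hit with conditional probability at most $2/D$. So the number $Z$ of early hits satisfies $\mathbb E\,2^Z\le(1+2/D)^r\le e^\mu$, and
$$\Pr[Z\ge m/4]\le e^\mu2^{-m/4}\le\delta.$$
At most $\mu\le m/6$ positions have a first hit that is not early.

Thus, with probability at least $1-\delta$, fewer than $m/2$ groups are ever marked. The other groups contain more than $r$ positions, and the pointer needs a separate input to pass each of them. So the algorithm does not abort.

**Lower bound.** Stoeckl [S23] proves a lower bound of $r^2/(4n\ln2)+\log(1-\delta)$ bits. In addition, a successful run against the adversary that echoes every output produces $r+1$ distinct outputs. Once the oracle is fixed, the output is a function of the state, so $|\Sigma|\ge r+1$. For $\delta\le1/2$, these two bounds give $\Omega(r^2/n+\log r)$. ∎

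## 7. What remains open

For $r=n^{o(1)}$, Theorems 1 and 2 still differ by a factor $O(\beta^3)$. We have also not determined the exact dependence on $\delta$ below $2^{-\sqrt S}$, or the logarithmic factors in the pseudo-deterministic and random-seed models.
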